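\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Ewf}{\mathcal{E}}
\newcommand{\Iwf}{\mathcal{I}}
\newcommand{\Jwf}{\mathcal{J}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Twf}{\mathcal{T}}
\newcommand{\Dwf}{\mathcal{D}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Lor}{\mathbb{L}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\cantor}{{}^{\omega}2}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\str}[1]{{}^{#1}2}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newcounter{enuAlph}
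\renewcommand{\theenuAlph}{\Alph{enuAlph}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\newtheorem{teorema}[enuAlph]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{context}[equation]{Context}
\newtheorem{remark}[equation]{Remark}

\title[The Borel conjecture for closed measure zero sets]{Directed schemes of ideals and the Borel conjecture for closed measure zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the consistency of the Borel conjecture for the $\sigma$-ideal generated by the closed measure zero sets. In our model, for every uncountable $X\subseteq\cantor$ there is a compact set $K$ of measure zero such that $X+K=\cantor$. This implies both the Borel conjecture and the dual Borel conjecture, so it strengthens a theorem of Goldstern, Kellner, Shelah and Wohofsky. The model comes from a countable support iteration that adds neither Cohen nor random reals.

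The iterands are described in terms of a directed scheme of ideals, in the sense of Cardona, Mej\'ia and Rivera-Madrid. One poset handles the sets outside some ideal of the scheme, and another handles the sets in its intersection.
\end{abstract}
\maketitle

\section{Introduction}\label{s0}

Several classes of small sets of reals are defined by their behavior under translations, and such classes are hard to control by forcing. Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR} proposed to study them through directed families of simpler ideals, and used this method to estimate the cardinal characteristics of the meager-additive ideal. We consider a different problem: whether every set that can be translated away from each closed measure zero set may be countable.

\begin{notation}\label{nt}
We use the following conventions.
\begin{enumerate}[label=\rm(\arabic*)]
\item ``Almost all'' and $\forall^\infty$ mean ``all but finitely many''. The symbol $\log$ denotes the logarithm in base $2$.
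\item $\cantor$ and $\str{k}$ are vector spaces over the two-element field. Linear maps defined on $\cantor$ are always assumed to be continuous. For $s\in\str{<\omega}$, $[s]$ is the set of reals extending $s$.
\item $\Mwf$ and $\Nwf$ are the ideals of meager and of null subsets of $\cantor$, and $\Ewf\subseteq\Mwf\cap\Nwf$ is the $\sigma$-ideal generated by the closed null sets. The bounding number is $\bfrak$.
\item Trees are non-empty sets of finite sequences that are closed under initial segments and have no maximal nodes. The \emph{level} of a node $t$ is its length $|t|$. We write $\suc_T(t):=\{a\colon t^\frown a\in T\}$, and $T^{[t]}$ for the tree of nodes of $T$ comparable with $t$.
\end{enumerate}
\end{notation}

\begin{definition}
For an ideal $\Iwf$ on $\cantor$, let
\[\Iwf^\star:=\{X\subseteq\cantor\colon X+A\neq\cantor\text{ for all }A\in\Iwf\}.\]
The \emph{$\Iwf$-Borel conjecture} says that every member of $\Iwf^\star$ is countable.
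\end{definition}

By the Galvin--Mycielski--Solovay theorem~\cite{GMS}, $\Mwf^\star$ is the ideal of strong measure zero sets. Hence the $\Mwf$-Borel conjecture is the usual Borel conjecture, which Laver~\cite{Laver} proved consistent. The members of $\Nwf^\star$ are the strongly meager sets, and the $\Nwf$-Borel conjecture is the dual Borel conjecture. Carlson~\cite{Carlson} proved it consistent by adding Cohen reals, and Bartoszy\'nski and Shelah~\cite{BS} obtained it together with a non-null set of size $\aleph_1$. Combining the two conjectures took much longer.

\begin{theorem}[Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW}]\label{thm:GKSW}
It is consistent with $\mathrm{ZFC}$ that every set in $\Mwf^\star\cup\Nwf^\star$ is countable.
\end{theorem}

Further variants of the Borel conjecture are studied in~\cite{Woh}, and recent work on translations of sets in $\Ewf$ appears in~\cite{Cie}. Since
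\[\Mwf^\star\cup\Nwf^\star\subseteq(\Mwf\cap\Nwf)^\star\subseteq\Ewf^\star,\]
the following question asks for a strengthening of Theorem~\ref{thm:GKSW}. As far as we know it has been open, even with $\Mwf\cap\Nwf$ in place of $\Ewf$.

\begin{question}\label{q:main}
Is the $\Ewf$-Borel conjecture consistent with $\mathrm{ZFC}$?
\end{question}

Erd\H{o}s, Kunen and Mauldin~\cite{EKM} showed that for every perfect set $X$ of reals there is a closed null set $K$ such that $X+K$ is the whole space. Our main result says that the same can hold for every uncountable subset of $\cantor$.

\begin{teorema}\label{thm:A}
It is consistent with $\mathrm{ZFC}$ that $\bfrak=\cfrak=\aleph_2$ and, for every uncountable $X\subseteq\cantor$, there is a compact null set $K$ such that $X+K=\cantor$. In particular, Question~\ref{q:main} has a positive answer.
\end{teorema}

The proof does not rely on~\cite{GKSW}, and it gives the following additional information.

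\begin{corollary}\label{cor:BC}
Over any model of $\mathrm{CH}+2^{\aleph_1}=\aleph_2$, the Borel conjecture and the dual Borel conjecture can be forced together by a countable support iteration of proper posets that adds neither Cohen nor random reals.
\end{corollary}

A real that is Cohen or random over a model containing $X$ and $K$ lies outside $X+K$. So an iteration for Theorem~\ref{thm:A} must be tightly controlled. We use a weakening of the Laver property that we call \emph{tameness} (Definition~\ref{def:tame}). A single step of the iteration is given by the next result.

\begin{teorema}\label{thm:B}
Assume $\mathrm{CH}$ and let $X\subseteq\cantor$ be uncountable. There is a proper tame poset $\Por$ of size $\aleph_1$ with the following property. If $W\supseteq V^{\Por}$ is a tame extension of $V$ in which $|V\cap\baire|<\bfrak$, then $W$ contains a compact null set $K$ such that $X+K=\cantor$.
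\end{teorema}

We state our case distinction using the following notion from~\cite{CMR}.

\begin{definition}[\cite{CMR}]
A \emph{directed scheme of ideals} is a family $\la\Iwf_s\colon s\in S\ra$ of ideals on a fixed set, indexed by a directed preorder, such that $s\leq s'$ implies $\Iwf_{s'}\subseteq\Iwf_s$.
\end{definition}

In Section~\ref{s2} we define a scheme indexed by sequences of linear maps, and we call the members of its intersection \emph{thin}. If $X$ is not thin, one ideal of the scheme provides the parameters of the poset. If $X$ is thin, the whole scheme enters the definition of the poset, and thinness is what makes this poset tame (Main Lemma~\ref{main}).

An idea that we take from~\cite{CMR} concerns the shape of $K$. The ideals $\Mwf_I$ of~\cite{CMR} are generated by the sets
\[\{x\colon\forall^\infty n\ \exists k\ (I_k\subseteq J_n\text{ and }x\rs I_k=y\rs I_k)\},\]
where $I$ and $J$ are interval partitions. These sets belong to $\Ewf$ when $\sum_k2^{-|I_k|}<\infty$. In the computation of the additivity numbers in~\cite[Thm.~B]{CMR}, which extends work of Pawlikowski~\cite{Paw}, the partition $J$ is handled separately by $\bfrak$. We build $K$ from sets of this form, with the cylinders replaced by unions of cosets of clopen subgroups, and we choose $J$ only at the end. The forcing then has to arrange only an ``infinitely often'' statement.

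Several other ingredients are known. Tameness is an instance of Shelah's $(f,g)$-bounding properties~\cite[Ch.~VI]{PIF}, and widely separated scales are used as in~\cite{GS}. Our posets are tree forcings with norms in the style of~\cite{BJ,RS}. Random sets were used for covering by translates in~\cite{EKM}. The sampling in Main Lemma~\ref{main} is an iterated form of the probabilistic construction of small-bias spaces, cf.~\cite{NN}.

Section~\ref{s1} develops tameness and reduces the problem to adding an object that we call a trap. Section~\ref{s2} treats thin sets. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{s3}.

\section{Tame posets and traps}\label{s1}

This section contains the part of the argument that does not depend on the choice of iterands. Fix
\[r_0:=16,\qquad r_{j+1}:=2^{2^{2^{2^{r_j}}}},\qquad \ell_j:=\log r_j.\]
Each $r_j$ is a perfect square, and $2^{r_j+1}\leq\ell_{j+1}$. For fixed $C\geq1$ and $\eps>0$, almost all $j$ satisfy
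\begin{equation}\label{growth}
j\leq\ell_j,\qquad \ell_j^C\leq r_j^\eps,\qquad r_j^j\leq2^{r_j},\qquad 2^{(j+1)^2\,2^{r_j^C}}\leq\ell_{j+1}.
\end{equation}
We use these estimates freely. The letter $C$ always denotes a positive integer.

Let $\Pi_C:=\prod_{j<\omega}\str{r_j^C}$. A \emph{$C$-slalom} is a sequence $S$ with $S(j)\subseteq\str{r_j^C}$ for all $j$. It has \emph{width $r^\eps$} if $|S(j)|\leq r_j^\eps$ for almost all $j$, and other widths are understood in the same way. It \emph{captures} $z\in\Pi_C$ if $z(j)\in S(j)$ for almost all $j$. It \emph{almost contains} $S'$ if $S'(j)\subseteq S(j)$ for almost all $j$.

\begin{definition}\label{def:tame}
An extension $W$ of $V$ is \emph{tame} if, for all $C$ and $\eps>0$, every $z\in\Pi_C\cap W$ is captured by a $C$-slalom in $V$ of width $r^\eps$. A poset is \emph{tame} if all its generic extensions are tame.
\end{definition}

Posets with the Laver property are tame. A tame extension of $V$ is also a tame extension of every intermediate model.

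\begin{fact}\label{fct:slalom}
Let $W$ be a tame extension of $V$ and $0<\theta<\theta'$. Every $C$-slalom in $W$ of width $r^\theta$ is almost contained in a $C$-slalom in $V$ of width $r^{\theta'}$. Consequently, a tame extension of a tame extension is tame.
\end{fact}
\begin{proof}
For a suitable $C'$, the subsets of $\str{r_j^C}$ of size at most $r_j^\theta$ are coded by members of $\str{r_j^{C'}}$. Capture the sequence of codes with width $r^{\theta'-\theta}$ and take the union of the coded sets.
\end{proof}

The next theorem is a case of the preservation theorems in~\cite[Ch.~VI]{PIF}. We include the proof, which follows the usual one for the Laver property.

\begin{theorem}\label{thm:iter}
Every countable support iteration of proper tame posets is tame.
\end{theorem}
\begin{proof}
We argue by induction on the length $\delta$. The successor step is Fact~\ref{fct:slalom}. Let $\delta$ be a limit, $p\in\Por_\delta$, $\eps>0$, and let $\dot z$ name a member of $\Pi_C$. Take a countable $N\prec H(\chi)$ containing these objects, and ordinals $0=\gamma_0<\gamma_1<\cdots$ in $N\cap\delta$ that are cofinal in $N\cap\delta$. Write $G_n$ for the $\Por_{\gamma_n}$-generic filter.

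In $V[G_n]$, an \emph{interpretation} is a pair $(\la p^m\colon m<\omega\ra,y)$ such that the $p^m\in\Por_\delta$ are decreasing, $p^m\rs\gamma_n\in G_n$, and $p^m\Vdash\dot z\rs m=y\rs m$. There is an interpretation below every $p'$ with $p'\rs\gamma_n\in G_n$.

Since $N$ is countable and $j\,r_j^{3\eps/4}\leq r_j^\eps$ for almost all $j$, some $C$-slalom $S$ of width $r^\eps$ almost contains every $C$-slalom in $N$ of width $r^{3\eps/4}$. By the induction hypothesis, Fact~\ref{fct:slalom} and elementarity:
\begin{itemize}
\item[$(*)$] if $G_n$ is $N$-generic, then $S$ almost contains every $C$-slalom in $N[G_n]$ of width $r^{\eps/2}$.
\end{itemize}
Fix an interpretation $(\la p_0^m\ra_m,y_0)\in N$ below $p$. Enlarge finitely many values of $S$ so that $y_0(j)\in S(j)$ for all $j$.

We construct $(N,\Por_{\gamma_n})$-generic conditions $q_n$ with $q_{n+1}\rs\gamma_n=q_n$, together with names for interpretations $(\la p_n^m\ra_m,y_n)\in N[G_n]$. The condition $q_n$ will force that $y_n(j)\in S(j)$ for all $j$ and, if $n>0$, that $p_n^0\leq p_{n-1}^m$ for some $m\geq n$.

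Work in $V[G_n]$ with $q_n\in G_n$. As $\Por_{\gamma_{n+1}}$ is tame, for each $m$ there are a condition $u^m\leq p_n^m\rs\gamma_{n+1}$ with $u^m\rs\gamma_n\in G_n$ and a $C$-slalom $S^m\in V$ such that $|S^m(j)|\leq r_j^{\eps/3}$ for all $j$, and $u^m$ forces
\[\text{``some interpretation below $p_n^m$ has $y(j)\in S^m(j)$ for all $j$''.}\]
Choose $\la u^m,S^m\colon m<\omega\ra$ in $N[G_n]$. The slalom $j\mapsto\bigcup_{m\leq j}S^m(j)$ has width $r^{\eps/2}$. By $(*)$ there is an $m>n$ such that $S^m(j)\subseteq S(j)$ for all $j\geq m$. Every interpretation below $p_n^m$ agrees with $y_n$ below $m$. Hence $u^m$ forces that $N[G_{n+1}]$ contains an interpretation as required. The properness extension lemma~\cite[Sec.~2]{Abr} gives a $q_{n+1}$ that forces $u^m\in G_{n+1}$.

The conditions $p_n^0$ are forced to be decreasing members of $N$ with $p_n^0\rs\gamma_n\in G_n$. As in the proof that properness is preserved, $\bigcup_nq_n$ therefore forces that they all belong to the generic filter. Since $p_n^0$ forces $\dot z(j)\in S(j)$ for $j<n$, some extension of $p$ forces that $S$ captures $\dot z$.
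\end{proof}

\begin{definition}\label{def:trap}
Let $X\subseteq\cantor$ and let $M$ be an inner model. A \emph{trap for $X$ over $M$} consists of numbers $C$ and $\eps>0$, an infinite $I\subseteq\omega$, a perfect tree $P\subseteq\str{<\omega}$ and, for $j\in I$, surjective linear maps $\rho_j\colon\cantor\to\str{r_j^C}$ and sets $A_j\subseteq\str{r_j^C}$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\sum_{j\in I}|A_j|\,2^{-r_j^C}<\infty$;
\item for every $C$-slalom $Z\in M$ of width $r^\eps$ and every $s\in P$, there is an $x\in X\cap[s]$ such that $\rho_j(x)+Z(j)\subseteq A_j$ for infinitely many $j\in I$.
\end{enumerate}
\end{definition}

A trap over $M$ remains one in every larger universe. The tree $P$ serves only to make the final null set compact, by means of the following version of the theorem of~\cite{EKM}.

\begin{lemma}\label{lem:EKM}
For every perfect tree $P\subseteq\str{<\omega}$ there is a compact null set $H$ such that, for each $z\in\cantor$, some branch $p$ of $P$ satisfies $p+z\in H$.
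\end{lemma}
\begin{proof}
Put $k_0:=0$. Given $k_n$, let $d:=k_n+n$. Through each $s\in P\cap\str{k_n}$ pass $2^d$ linearly independent branches of $P$. Choose a linear $\varphi_s\colon\cantor\to\str{d}$ that maps these branches onto $\str{d}$. Let $k_{n+1}>k_n$ be such that all these maps depend only on the first $k_{n+1}$ coordinates. The clopen set $\bigcup\{\ker\varphi_s\colon s\in P\cap\str{k_n}\}$ has measure at most $2^{-n}$. Let $H$ be the intersection of these sets over all $n$.

Given $z$, choose increasing nodes $s_n\in P\cap\str{k_n}$ such that $\varphi_{s_n}$ takes the value $\varphi_{s_n}(z)$ on $[s_{n+1}]$. Then $p:=\bigcup_ns_n$ works.
\end{proof}

\begin{theorem}\label{thm:trap}
Assume that the universe is a tame extension of $M$, that $|M\cap\baire|<\bfrak$, and that $X$ has a trap over $M$. Then $X+K=\cantor$ for some compact null set $K$.
\end{theorem}
\begin{proof}
For $Z$ and $s$ as in Definition~\ref{def:trap}(ii), pick a witness $x_{Z,s}$ and the corresponding infinite set $I_{Z,s}\subseteq I$. There are fewer than $\bfrak$ such pairs. Hence there are an interval partition $\la J_n\colon n<\omega\ra$ and numbers $n(Z,s)$ such that $I_{Z,s}$ meets $J_n$ for all $n\geq n(Z,s)$. For the same reason, some $g\in\baire$ with $g(m)\geq m$ eventually dominates all the functions $m\mapsto\max\{n(Z,s)\colon s\in P\cap\str{m}\}$.

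The sets
\[F_m:=\{y\in\cantor\colon\forall n\geq g(m)\ \exists j\in I\cap J_n\ (\rho_j(y)\in A_j)\}\]
are closed, and they are null by~(i). Take $H$ from Lemma~\ref{lem:EKM}, let $H_m:=\bigcup_{y\in H}[y\rs m]$, and put
\[K:=H\cup\bigcup_{m<\omega}(F_m\cap H_m).\]
This set is null. It is compact because the clopen sets $H_m$ decrease to $H$.

Let $z\in\cantor$. By tameness, there are a $C$-slalom $Z\in M$ of width $r^\eps$ and a $j_0$ such that $\rho_j(z)\in Z(j)$ for all $j\geq j_0$ in $I$. Take a branch $p$ of $P$ with $p+z\in H$. Choose $m\geq j_0$ such that $n(Z,p\rs m)\leq g(m)$, and let $x:=x_{Z,p\rs m}$. Then $x+z\in H_m$.

For $n\geq g(m)$, pick $j\in I_{Z,p\rs m}\cap J_n$. Then $j\geq j_0$, so $\rho_j(x+z)\in\rho_j(x)+Z(j)\subseteq A_j$. Thus $x+z\in F_m\cap H_m$, and $z\in X+K$.
\end{proof}

\section{Directed scheme for the thin sets}\label{s2}

We now introduce the scheme and prove the combinatorial facts about its intersection that the forcing will need. The definition is modeled on Shelah's characterization of the null-additive sets~\cite{Sh95}, with linear maps in place of restrictions to intervals.

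\begin{definition}\label{def:scheme}
Consider the pairs $(\rho,\eps)$ where $0<\eps<1$ and $\rho$ is a sequence of linear maps $\rho_j\colon\cantor\to\str{r_j^C}$ for some $C$. Write $\rho(x):=\la\rho_j(x)\colon j<\omega\ra$. Let $\Twf_{\rho,\eps}$ be the possibly improper $\sigma$-ideal generated by the sets
\[\{x\in\cantor\colon S\text{ captures }\rho(x)\},\]
where $S$ is a $C$-slalom of width $2^{r^\eps}$. Put $(\rho,\eps)\leq(\rho',\eps')$ if $\eps'\leq\eps$ and $\ker\rho'_j\subseteq\ker\rho_j$ for all $j$. A set is \emph{thin} if it belongs to every $\Twf_{\rho,\eps}$.
\end{definition}

\begin{fact}\label{fct:scheme}
The ideals $\Twf_{\rho,\eps}$ form a directed scheme. Moreover:
\begin{enumerate}[label=\rm(\alph*)]
\item If $X$ is not thin, then $X\notin\Twf_{\rho,\eps}$ for some pair in which every $\rho_j$ is onto.
\item If $X$ is thin, then for each $(\rho,\eps)$ a single slalom of width $2^{r^\eps}$ captures $\rho(x)$ for all $x\in X$.
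\end{enumerate}
\end{fact}
\begin{proof}
The preorder is directed, by taking products of maps. If $\ker\rho_j'\subseteq\ker\rho_j$, then $\rho_j$ factors through $\rho'_j$, so larger pairs give smaller ideals. For~(a), shrink $\ker\rho_j$ to a clopen subgroup of index exactly $2^{r_j^C}$. For~(b), note that countably many slaloms of width $2^{r^{\eps/2}}$ are almost contained in one of width $2^{r^\eps}$.
\end{proof}

\begin{context}\label{ctx}
For the rest of this section, $X$ is a thin set that does not have strong measure zero, and every Borel function from $\cantor$ to $\baire$ maps $X$ to a $\leq^*$-bounded set.

Fix an increasing $f\in\baire$ such that $X\not\subseteq\bigcup_n[\sigma_n]$ whenever $|\sigma_n|\geq f(n)$ for all $n$. Starting from $j_0:=0$, define by recursion on $i$:
\begin{enumerate}[label=\rm(\arabic*)]
\item $d_i:=r_{j_i}$ and $w_i:=2^{2r_{j_i+1}}$;
\item $k_i:=f\bigl(\sum_{i'\leq i}(i'+1)w_{i'}\bigr)$;
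\item $\Omega_i$ is the set of linear maps from $\str{k_i}$ to $\str{d_i}$;
\item $j_{i+1}>j_i$ is such that $\prod_{i'\leq i}|\Omega_{i'}|\leq\ell_{j_{i+1}+1}$, and $R_i:=(j_i,j_{i+1}]$.
\end{enumerate}
Let $\Tr$ be the tree $\bigcup_i\prod_{i'<i}\Omega_{i'}$. For $j\in R_i$, this tree has at most $\ell_j$ nodes of level $i$, and $2^{d_i+1}\leq\ell_j$. Whenever $i$ and $j$ occur together below, it is understood that $j\in R_i$.
\end{context}

Let $\Jwf$ be the $\sigma$-ideal generated by the sets $\{x\colon x\rs k_i\in B_i\text{ for infinitely many }i\}$, where $B_i\subseteq\str{k_i}$ and $|B_i|\leq w_i$. It contains all singletons. Each member of $\Jwf$ is covered by $\bigcup_i\bigcup_{u\in B_i}[u]$ for some sets $B_i\subseteq\str{k_i}$ with $|B_i|\leq(i+1)w_i$. By the choice of $k_i$, we get $X\notin\Jwf$.

\begin{definition}
A sequence $\Lambda=\la\Lambda_i\colon i<\omega\ra$ with $\Lambda_i\subseteq\str{k_i}$ is \emph{admissible} if each $x\in X$ satisfies $x\rs k_i\in\Lambda_i$ for almost all $i$.

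Let $V_i:=(\str{k_i})^{d_i}$. For $m\geq1$, let $\Lambda_i^{[m]}$ be the set of tuples in $V_i$ each of whose entries is a sum of at most $m$ members of $\Lambda_i$. The empty sum $0$ is allowed.
\end{definition}

\begin{lemma}\label{lem:sigma}
Given admissible $\Lambda^n$ for $n<\omega$, there is an admissible $\Lambda$ such that, for each $n$, $\Lambda_i\subseteq\Lambda_i^n$ for almost all $i$.
\end{lemma}
\begin{proof}
For $x\in X$, let $h_x(n)$ be least such that $x\rs k_i\in\Lambda^n_i$ for all $i\geq h_x(n)$. The map $x\mapsto h_x$ extends to a Borel function, so some $g$ eventually dominates every $h_x$. Let $\Lambda_i$ be the intersection of the sets $\Lambda_i^n$ with $n\leq i$ and $g(n)\leq i$.
\end{proof}

The following lemma is the only place where thinness is used.

\begin{lemma}\label{lem:thin}
Let $m\geq1$ and $0<\theta<1$. Let $B_j\subseteq V_i$ satisfy $|B_j|\leq2^{r_j^C}$ for almost all $j$. Then there is an admissible $\Lambda$ such that $|B_j\cap\Lambda_i^{[m]}|\leq2^{r_j^\theta}$ for almost all $j$.
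\end{lemma}
\begin{proof}
For large $j$, the set $B_j'$ of all entries of members of $B_j$ has size at most $2^{r_j^{C+1}}$. A random linear map from $\str{k_i}$ to $\str{r_j^{C+2}}$ is then injective on $B'_j$ with positive probability. Fix such a map $\pi_j$, and choose $\pi_j$ arbitrarily for small $j$.

By Fact~\ref{fct:scheme}(b), some slalom $S$ of width $2^{r^{\theta/2}}$ satisfies $\pi_j(x\rs k_i)\in S(j)$ for almost all $j$, for each $x\in X$. Hence
\[\Lambda_i:=\{u\in\str{k_i}\colon\pi_j(u)\in S(j)\text{ for all }j\in R_i\}\]
defines an admissible sequence. Each entry of a member of $B_j\cap\Lambda_i^{[m]}$ is determined by its image under $\pi_j$, which is a sum of at most $m$ members of $S(j)$. So, for large $j$,
\[|B_j\cap\Lambda_i^{[m]}|\leq(|S(j)|+1)^{md_i}\leq2^{r_j^\theta}.\qedhere\]
\end{proof}

We measure the size of subsets of $\Omega_i$ by Fourier coefficients. For $a\in\Omega_i$ and $l<d_i$, let $a_l$ be the $l$-th coordinate functional of $a$. For $v\in V_i$ and a probability measure $\mu$ on $\Omega_i$, put
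\[\chi_v(a):=(-1)^{\sum_{l<d_i}a_l(v_l)},\qquad\hat\mu(v):=\int\chi_v\,d\mu.\]
Note that $\chi_v\chi_{v'}=\chi_{v+v'}$.

\begin{definition}\label{def:spread}
A probability measure $\mu$ on $\Omega_i$ is \emph{$(m,\Lambda)$-spread} if, for every $j\in R_i$,
\[\bigl|\{v\in\Lambda_i^{[m]}\colon|\hat\mu(v)|>2^{-r_j^m}\}\bigr|\leq2^{r_j}.\]
Let $\Sigma\subseteq\Tr$ and, for $t\in\Sigma$, let $\mu_t$ be a probability measure on $\Omega_{|t|}$. The family $\la\mu_t\colon t\in\Sigma\ra$ is \emph{good} if there is an admissible $\Lambda$ such that, for each $m$, almost all $\mu_t$ are $(m,\Lambda)$-spread.
\end{definition}

Being spread is preserved when $m$ decreases or $\Lambda_i$ shrinks. The uniform measure is always spread, since its only non-zero coefficient is at $v=0$.

\begin{lemma}\label{lem:bessel}
Let $\mu$ be $(2m,\Lambda)$-spread and $j\in R_i$. Suppose that $\mu(E)\geq2^{-r_j^m}$, and let $\mu_E$ be $\mu$ conditioned on $E$. Then
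\[Q:=\{v\in\Lambda_i^{[m]}\colon|\hat\mu_E(v)|>2^{-r_j^m}\}\]
has at most $2^{r_j^{m+1}}$ members.
\end{lemma}
\begin{proof}
Write $r:=r_j$, $\eta:=2^{-r^m}$ and $\gamma:=2^{-r^{2m}}$, so that $\gamma\leq\eta^3/2$. Let $F:=\sum_{v\in Q}\pm\chi_v$, where the sign of $\chi_v$ is that of $\hat\mu_E(v)$. Sums of two members of $Q$ lie in $\Lambda_i^{[2m]}$. So, for each $v\in Q$, at most $2^r$ many $v'\in Q$ satisfy $|\hat\mu(v+v')|>\gamma$. By the Cauchy--Schwarz inequality,
\[(\mu(E)\eta|Q|)^2\leq\Bigl(\int_EF\,d\mu\Bigr)^2\leq\mu(E)\int F^2\,d\mu\leq\mu(E)\bigl(2^r|Q|+\gamma|Q|^2\bigr).\]
Thus $\eta^3|Q|\leq2^r+\gamma|Q|$, and $|Q|\leq2^{1+r+3r^m}\leq2^{r^{m+1}}$.
\end{proof}

The next result says that a good family can be concentrated on few values of given colorings, at all scales of $R_i$ at once.

\begin{mainlemma}\label{main}
Let $\la\mu_t\colon t\in\Sigma\ra$ be good and $0<\eps<1$. For $t\in\Sigma$ of level $i$, let $E_t\subseteq\Omega_i$, and let $y_{t,j}\colon\Omega_i\to\str{r_j^C}$ for $j\in R_i$. Assume that $\mu_t(E_t)\geq1/\ell_{j_i+1}$ for almost all $t$.

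Then there is a good family $\la\mu'_t\colon t\in\Sigma\ra$ with $\supp\mu'_t\subseteq\supp\mu_t$ such that, for almost all $t$:
\begin{enumerate}[label=\rm(\roman*)]
\item $\supp\mu'_t\subseteq E_t$;
\item each $y_{t,j}$ takes at most $r_j^\eps$ values on $\supp\mu_t'$.
\end{enumerate}
\end{mainlemma}
\begin{proof}
Let $\Lambda$ witness goodness and put $\theta:=\eps/5$. All estimates below are claimed for sufficiently large levels $i$. At the remaining finitely many nodes we keep $\mu'_t:=\mu_t$.

\emph{Step 1: Classes.} For $t$ of level $i$ and $j\in R_i$, partition $E_t$ according to the values of the maps $y_{t,j'}$ with $j_i<j'\leq j$. Call the pieces \emph{$j$-classes}. There are at most $2^{2r_j^C}$ of them. A $j$-class $c$ is \emph{heavy} if $\mu_t(c)\geq2^{-r_j^{C+1}}$. We also regard $E_t$ as the only $j_i$-class, and we call it heavy. Write $\mu_{t,c}$ for $\mu_t$ conditioned on $c$.

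If $j\in R_i$ and $c$ is a heavy $(j-1)$-class, then $\mu_t(c)\geq1/\ell_j$. Hence the union of the non-heavy $j$-classes has $\mu_{t,c}$-measure at most
\begin{equation}\label{light}
\ell_j\,2^{2r_j^C-r_j^{C+1}}\leq2^{-r_j}.
\end{equation}

\emph{Step 2: Exceptional characters.} For $m>C$, let $B_j^m$ be the set of $v\in\Lambda_i^{[m]}$ such that $|\hat\mu_{t,c}(v)|>2^{-r_j^m}$ for some $t\in\Sigma$ of level $i$ and some heavy $j$-class $c$ of $t$. By Lemma~\ref{lem:bessel}, for each such $m$ and almost all $j$,
\[|B_j^m|\leq\ell_j\cdot2^{2r_j^C}\cdot2^{r_j^{m+1}}\leq2^{r_j^{m+2}}.\]
Apply Lemma~\ref{lem:thin} for each $m$, and then Lemma~\ref{lem:sigma}. We obtain an admissible $\Gamma$ with $\Gamma_i\subseteq\Lambda_i$ such that, for each $m>C$, $|B_j^m\cap\Gamma_i^{[m]}|\leq2^{r_j^\theta}$ for almost all $j$. So we can choose $m_i\leq i$, tending to infinity, such that
\[W_j:=B_j^{m_i}\cap\Gamma_i^{[m_i]}\]
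has size at most $2^{r_j^\theta}$ for all $j\in R_i$.

\emph{Step 3: Sampling.} Fix $t$ of level $i$. Write $m:=m_i$ and $n_j:=\lceil r_j^{4\theta}\rceil$. We claim that, for $j\in R_i$, each heavy $(j-1)$-class $c$ contains heavy $j$-classes $c_1,\dots,c_{n_j}$, not necessarily distinct, such that
\begin{equation}\label{sample}
\Bigl|\frac1{n_j}\sum_{l=1}^{n_j}\hat\mu_{t,c_l}(v)-\hat\mu_{t,c}(v)\Bigr|\leq r_j^{-\theta}\quad\text{for all }v\in\Gamma_i^{[m]}.
\end{equation}
Choose the $c_l$ independently at random, each $j$-class $c'\subseteq c$ having probability $\mu_{t,c}(c')$. Then $\hat\mu_{t,c_l}(v)$ takes values in $[-1,1]$ and has mean $\hat\mu_{t,c}(v)$.

By~\eqref{light}, some $c_l$ fails to be heavy with probability at most $n_j2^{-r_j}$. By Hoeffding's inequality, \eqref{sample} fails for some $v\in W_j$ with probability at most $2^{r_j^\theta}\cdot2\exp(-r_j^{2\theta}/2)$. Both bounds tend to $0$, so some choice avoids both events.

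Now let $v\in\Gamma_i^{[m]}\smallsetminus W_j$. Every heavy $j$-class $c'$ satisfies $|\hat\mu_{t,c'}(v)|\leq2^{-r_j}$, so $|\hat\mu_{t,c}(v)|\leq2\cdot2^{-r_j}$ by~\eqref{light}. The left side of~\eqref{sample} is therefore at most $3\cdot2^{-r_j}\leq r_j^{-\theta}$. This proves the claim.

\emph{Step 4: The new measure.} Let $L_{j_i}$ be the list whose only entry is $E_t$. For $j\in R_i$, obtain the list $L_j$ by replacing each entry of $L_{j-1}$ with the $n_j$ classes from Step~3. Let $\nu_j$ be the average of the measures $\mu_{t,c}$ over the entries $c$ of $L_j$, and put $\mu'_t:=\nu_{j_{i+1}}$.

The support of $\mu'_t$ is contained in $E_t\cap\supp\mu_t$. It is covered by the entries of $L_j$, on each of which $y_{t,j}$ is constant. Since $L_j$ has length at most $\ell_jn_j\leq r_j^\eps$, both~(i) and~(ii) hold.

It remains to check goodness. Let $j\in R_i$ and $v\in\Gamma_i^{[m]}\smallsetminus W_j$. As $\nu_j$ is an average over heavy $j$-classes, $|\hat\nu_j(v)|\leq2^{-r_j^m}$. By~\eqref{sample}, \eqref{growth} and $m\leq j$,
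\[|\hat\mu'_t(v)-\hat\nu_j(v)|\leq\sum_{j'>j}r_{j'}^{-\theta}\leq2r_{j+1}^{-\theta}\leq2^{-r_j^m}.\]
Hence $|\hat\mu'_t(v)|\leq2^{-r_j^{m-1}}$. Since $|W_j|\leq2^{r_j}$, the measure $\mu'_t$ is $(m_i-1,\Gamma)$-spread.
\end{proof}

The last lemma of this section provides the events $E_t$ with which we will steer a point of $X$.

\begin{lemma}\label{lem:steer}
Let $\la\mu_t\colon t\in\Sigma\ra$ be good. Then every $x\in X$ outside some member of $\Jwf$ has the following property: for almost all $t\in\Sigma$, writing $i:=|t|$,
\[\mu_t\{a\colon a(x\rs k_i)=h\}\geq1/\ell_{j_i+1}\quad\text{for all }h\in\str{d_i}.\]
\end{lemma}
\begin{proof}
Let $\Lambda$ witness goodness, and write $j:=j_i+1$. For $u\in\str{k_i}$ and $\xi\in\str{d_i}$, let $u\otimes\xi:=\la\xi(l)u\colon l<d_i\ra$. Let $B_i$ be the set of $u\in\Lambda_i$ such that $|\hat\mu_t(u\otimes\xi)|>2^{-r_j}$ for some $\xi\neq0$ and some $t\in\Sigma$ of level $i$. If $\xi\neq0$, then $u\otimes\xi$ determines $u$. Almost all $\mu_t$ are $(1,\Lambda)$-spread, so $|B_i|\leq\ell_j2^{r_j}\leq w_i$ for almost all $i$.

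For $u\in\Lambda_i\smallsetminus B_i$, Fourier inversion gives
\[\mu_t\{a\colon a(u)=h\}=2^{-d_i}\sum_{\xi}(-1)^{\la\xi,h\ra}\hat\mu_t(u\otimes\xi)\geq2^{-d_i}\bigl(1-2^{d_i-r_j}\bigr)\geq2^{-d_i-1}\geq1/\ell_j.\]
So the property holds for every $x\in X$ such that $x\rs k_i\notin B_i$ for almost all $i$.
\end{proof}

\section{Consistency results}\label{s3}

We define one poset for thin sets and one for the remaining sets, and then prove Theorems~\ref{thm:A} and~\ref{thm:B}. Both posets consist of finitely branching trees ordered by inclusion, and each is determined by a generic branch.

In both cases the tree of the trap will be $\{s\colon X\cap[s]\notin\Iwf\}$, where $\Iwf$ is a $\sigma$-ideal that contains the singletons but not $X$. Such a tree is always perfect.

\subsection*{The poset for thin sets}
We keep Context~\ref{ctx}.

\begin{definition}
The poset $\Qor_X$ consists of the trees $T\subseteq\Tr$ for which there is an admissible $\Lambda$ with the following property. For every $m$, each node of $T$ has an extension $t\in T$ such that $\suc_T(t)$ supports an $(m,\Lambda)$-spread measure.

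A tree $T\subseteq\Tr$ is \emph{presented} by a good family $\la\mu_t\colon t\in\Sigma\ra$ if $\Sigma\subseteq T$, every node of $T$ has an extension in $\Sigma$, $\suc_T(t)=\supp\mu_t$ for $t\in\Sigma$, and every other node has exactly one successor.
\end{definition}

The tree $\Tr$ is a condition, and so is every presented tree. Suppose that $T$ is presented by $\la\mu_t\colon t\in\Sigma\ra$ and that $\la\mu_t'\colon t\in\Sigma\ra$ is given by Main Lemma~\ref{main}. Keeping only the successors in $\supp\mu'_t$ at each $t\in\Sigma$ yields a presented subtree of $T$. We call this \emph{pruning}.

\begin{lemma}\label{lem:fusion}
Let $N\prec H(\chi)$ be countable and contain the objects of Context~\ref{ctx}. Let $T\in N\cap\Qor_X$, and let $\Dwf_n\in N$ be dense open for $n<\omega$. Then there is a $T'\subseteq T$, presented by some $\la\mu_t\colon t\in\Sigma\ra$, such that for all $t\in\Sigma$ and $a\in\suc_{T'}(t)$ the tree $T'^{[t^\frown a]}$ is contained in a member of $N\cap\bigcap_{n\leq|t|}\Dwf_n$. In particular, $\Qor_X$ is proper.
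\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sigma}, take an admissible $\Lambda^*$ such that each admissible $\Lambda\in N$ satisfies $\Lambda^*_i\subseteq\Lambda_i$ for almost all $i$. Then $\Lambda^*$ witnesses membership in $\Qor_X$ for every condition in $N$.

At stage $m\geq1$ we have finitely many pairwise incomparable nodes $u$, with conditions $U_u\in N$ whose stems extend $u$. At stage $1$ we have only the empty node and $T$. For each $u$, choose a node $t\supseteq u$ of $U_u$ and an $(m,\Lambda^*)$-spread measure $\mu_t$ supported in $\suc_{U_u}(t)$. Put $t$ into $\Sigma$. For $a\in\supp\mu_t$, choose $U_{t^\frown a}\subseteq U_u^{[t^\frown a]}$ in $N\cap\bigcap_{n\leq|t|}\Dwf_n$. The nodes $t^\frown a$ form stage $m+1$.

Each stage is finite, so the family $\la\mu_t\colon t\in\Sigma\ra$ is good. The tree $T'$ generated by $\Sigma$ is as required. Every branch of $T'$ meets $\Sigma$ infinitely often, so $T'$ is $N$-generic when the $\Dwf_n$ list all dense open sets in $N$.
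\end{proof}

\begin{theorem}\label{thm:thin}
The poset $\Qor_X$ is tame and adds a trap for $X$ over the ground model.
\end{theorem}
\begin{proof}
\emph{Tameness.} Let $\dot z$ name a member of $\Pi_C$ and let $0<\eps<1$. By Lemma~\ref{lem:fusion}, below any condition there is a $T$, presented by some $\la\mu_t\colon t\in\Sigma\ra$, with the following property. For $t\in\Sigma$ of level $i$ and $a\in\suc_T(t)$, the condition $T^{[t^\frown a]}$ decides $\dot z(j)$ for all $j\leq j_{i+1}$. Call the value $y_{t,j}(a)$.

Choose $E_t\subseteq\suc_T(t)$ on which all $y_{t,j}$ with $j\leq j_i$ are constant, with $\mu_t(E_t)\geq2^{-2r_{j_i}^C}$. This bound is at least $1/\ell_{j_i+1}$ for large $i$. Apply Main Lemma~\ref{main} with $\eps/2$, and prune to get $T'$.

Let $i$ be large, let $j\in R_i$, and let $u\in T'$ have level $i$. If $u\in\Sigma$, then $T'^{[u]}$ allows at most $r_j^{\eps/2}$ values for $\dot z(j)$. Otherwise $T'^{[u]}=T'^{[t]}$, where $t$ is the first node of $\Sigma$ above $u$. Its level $i'$ exceeds $i$, so $j\leq j_{i'}$, and $T'^{[t]}$ decides $\dot z(j)$ by the choice of $E_t$. Altogether $T'$ allows at most $\ell_jr_j^{\eps/2}\leq r_j^\eps$ values for $\dot z(j)$.

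\emph{The trap.} Let $\la a^i\colon i<\omega\ra$ be the generic branch. Take $C=1$, $\eps=1/2$, $I:=\{j_i\colon i<\omega\}$ and $P:=\{s\colon X\cap[s]\notin\Jwf\}$. Define
\[\rho_{j_i}(x):=a^i(x\rs k_i)+\la x(k_i+l)\colon l<d_i\ra.\]
This linear map is onto because of the second term.

Split $r_j$ into $\sqrt{r_j}$ blocks of length $\sqrt{r_j}$, and let $A_j$ be the set of members of $\str{r_j}$ that vanish on at least one block. The density of $A_j$ is at most $\sqrt{r_j}\,2^{-\sqrt{r_j}}$, which is summable. Every set of at most $\sqrt{r_j}$ points has a translate inside $A_j$: add a vector that agrees with the $l$-th point on the $l$-th block.

Let $Z$ be a $1$-slalom of width $r^{1/2}$ in the ground model, let $s\in P$, and let $T$ be presented by $\la\mu_t\colon t\in\Sigma\ra$. For large $i$, pick $h_i$ with $h_i+Z(j_i)\subseteq A_{j_i}$. Since $X\cap[s]\notin\Jwf$, some $x\in X\cap[s]$ has the property in Lemma~\ref{lem:steer}. For $t\in\Sigma$ of large level $i$, let
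\[E_t:=\{a\colon a(x\rs k_i)+\la x(k_i+l)\colon l<d_i\ra=h_i\}.\]
Apply Main Lemma~\ref{main} to these events, with constant colorings, and prune. The generic branch meets $\Sigma$ infinitely often, so the pruned tree forces $\rho_{j_i}(x)=h_i$ for infinitely many $i$. Presented trees are dense, so Definition~\ref{def:trap}(ii) is forced.
\end{proof}

\subsection*{The poset for sets that are not thin}
Assume now that $X\notin\Twf_{\rho,\eps}$, where each $\rho_j\colon\cantor\to\str{r_j^C}$ is onto. Let $\lambda_j$ be the uniform probability on the set $\Phi_j$ of all functions from $\str{r_j^C}$ to $\str{j}$. For $D\subseteq\Phi_j$, put
\[\|D\|:=j+r_j^{-j}\log\lambda_j(D).\]
If $D$ is split into at most $2^{r_j^j}$ pieces, then one piece has norm at least $\|D\|-1$. We refer to this as \emph{bigness}.

Let $\Phi'_j$ be the set of $a\in\Phi_j$ such that $a^{-1}(0)$ has density at most $2^{1-j}$. Markov's inequality gives $\lambda_j(\Phi'_j)\geq1/2$.

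\begin{definition}
The poset $\PT_C$ consists of the trees $T\subseteq\bigcup_n\prod_{j<n}\Phi'_j$ such that, for each $n$, almost all $t\in T$ satisfy $\|\suc_T(t)\|\geq n$. We call $\|\suc_T(t)\|$ the norm of $t$ in $T$.
\end{definition}

By~\eqref{growth}, for almost all $j$ there are at most $\ell_j$ possible nodes of level $j$. The next lemma is standard for posets of this kind, cf.~\cite{RS}.

\begin{lemma}\label{lem:PT}
The poset $\PT_C$ is proper and tame.
\end{lemma}
\begin{proof}
Let $\Dwf$ be dense open, and suppose that all nodes of $T$ of level at least $l$ have norm at least $n+1$. Call such a node $t$ \emph{positive} if there is a condition $U\subseteq T^{[t]}$ in which all nodes extending $t$ have norm at least $n$, and there is a level all of whose nodes $u\in U$ satisfy $U^{[u]}\in\Dwf$.

If the positive successors of $t$ form a set of norm at least $n$, then $t$ is positive. So, by bigness, the non-positive successors of a non-positive node $t$ form a set of norm at least $\|\suc_T(t)\|-1$. A non-positive node would therefore be the stem of a condition with only non-positive nodes from the stem on. Extend this condition to a member of $\Dwf$. Its sufficiently high nodes are positive, a contradiction.

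Hence all nodes of level $l$ are positive. Thus we can shrink $T$ above level $l$, keeping the norms there at least $n$, so that $\Dwf$ is met at some fixed level. Given dense open sets $\Dwf_n$, repeat this with $n\to\infty$ and with rapidly increasing $l$. The intersection of the resulting trees is a condition that meets each $\Dwf_n$ at a fixed level. Performing each step inside a countable elementary submodel gives properness.

For tameness, let $\dot z$ name a member of $\Pi_{C'}$. We may assume that for each $M$ there is a level $l(M)\geq M$ such that $T^{[u]}$ decides $\dot z\rs M$ for all $u\in T$ of that level. Fix $l_0$ such that $\sum_{j'\leq j}r_{j'}^{C'}\leq r_j^j$ for all $j\geq l_0$.

For $M>l_0$, work downwards from level $l(M)$ to level $l_0$. At a node of level $j$, use bigness to keep a set of successors that agree on $\dot z\rs\min\{j+1,M\}$. This gives a tree $T_M\subseteq T$ in which every norm has dropped by at most $1$. For $l_0\leq j<M$ it has the following property: if two nodes $u,u'\in T_M$ of level $l(j+1)$ have the same restriction to $j$, then $T^{[u]}$ and $T^{[u']}$ force the same value of $\dot z(j)$.

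The levels are finite, so a subsequence of the $T_M$ converges level by level to a tree $T'$. This tree is a condition with the same property for all $j\geq l_0$. Hence $T'$ allows at most $\ell_j$ values for $\dot z(j)$, for almost all $j$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $Z\subseteq\str{r_j^C}$ be non-empty with $|Z|\leq L$, and let $D\subseteq\Phi_j$ have $\lambda_j(D)\geq\delta>0$. Put $q:=2^{-j|Z|}$ and $E_u:=\{a\in\Phi_j\colon a\text{ vanishes on }u+Z\}$. Then at most $10L^22^{jL}\ln(1/\delta)$ many $u$ satisfy $\lambda_j(D\cap E_u)<q\lambda_j(D)/2$.
\end{lemma}
\begin{proof}
Among these $u$, choose a maximal family $u_1,\dots,u_n$ such that the sets $u_l+Z$ are pairwise disjoint. Every other such $u$ lies in some $u_l+Z+Z$, so there are at most $nL^2$ in total.

The events $E_{u_l}$ are independent and have probability $q$. Let $Y$ count how many of them occur. Its conditional mean on $D$ is at most $nq/2$. By Jensen's inequality,
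\[\delta e^{-nq/2}\leq\int_De^{-Y}\,d\lambda_j\leq\bigl(1-(1-e^{-1})q\bigr)^n\leq e^{-3nq/5}.\]
Thus $n\leq10\ln(1/\delta)/q$.
\end{proof}

\begin{theorem}\label{thm:fat}
The poset $\PT_C$ adds a trap for $X$ over the ground model.
\end{theorem}
\begin{proof}
Let $\la a^j\colon j<\omega\ra$ be the generic branch. We use the given $C$ and $\rho$, the exponent $\eps/2$, $I:=\omega$, $A_j:=(a^j)^{-1}(0)$ and $P:=\{s\colon X\cap[s]\notin\Twf_{\rho,\eps}\}$. The densities of the $A_j$ are summable by the definition of $\Phi'_j$.

Let $Z$ be a ground model $C$-slalom of width $r^{\eps/2}$. We may assume that its values are non-empty. Let $s\in P$ and $T\in\PT_C$. For large $j$, each node $t\in T$ of level $j$ satisfies $\lambda_j(\suc_T(t))\geq2^{-jr_j^j}$. Let $S(j)$ be the union, over these nodes, of the exceptional sets from Lemma~\ref{lem:bad} for $\suc_T(t)$ and $Z(j)$. For almost all $j$,
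\[|S(j)|\leq\ell_j\cdot10\,r_j^{\eps}\cdot2^{jr_j^{\eps/2}}\cdot jr_j^j\leq2^{r_j^\eps}.\]

As $X\cap[s]\notin\Twf_{\rho,\eps}$, some $x\in X\cap[s]$ satisfies $\rho_j(x)\notin S(j)$ for infinitely many $j$. For every sufficiently large such $j$, intersect the successor sets at level $j$ with $E_{\rho_j(x)}$. This lowers norms by at most $(jr_j^{\eps/2}+1)/r_j^j\leq1$. The resulting condition forces $\rho_j(x)+Z(j)\subseteq A_j$ for infinitely many $j$.
\end{proof}

\subsection*{The iteration}
Let $\Lor_{\omega_1}$ be the countable support iteration of Laver forcing of length $\omega_1$. It is proper and has the Laver property. By Laver's argument~\cite{Laver} (see also~\cite[Sec.~8.3]{BJ}), it forces that no uncountable set of reals from the ground model has strong measure zero.

We also use the following standard facts, see~\cite{Abr,PIF}. Assume CH, and consider a countable support iteration of length at most $\omega_2$ of proper posets of size $\aleph_1$. Its stages before $\omega_2$ have dense subsets of size $\aleph_1$ and force CH, and the whole iteration is $\aleph_2$-cc. No new reals appear at limit stages of uncountable cofinality.

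\begin{proof}[Proof of Theorem~\ref{thm:B}]
First force with $\Lor_{\omega_1}$. In the extension, $X$ does not have strong measure zero. Every Borel function from $\cantor$ to $\baire$ is coded at a countable stage, so the next Laver real dominates the image of $X$.

If $X$ is thin in this extension, then Context~\ref{ctx} applies, and we force with $\Qor_X$. Otherwise take $(\rho,\eps)$ from Fact~\ref{fct:scheme}(a) and force with the corresponding $\PT_C$.

The resulting iteration is proper and tame, and it has a dense subset $\Por$ of size $\aleph_1$. By Theorems~\ref{thm:thin} and~\ref{thm:fat}, it adds a trap for $X$ over the Laver extension, hence over $V$. Now apply Theorem~\ref{thm:trap} in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:BC}]
Start with a model $V$ of $\mathrm{CH}+2^{\aleph_1}=\aleph_2$. Iterate the posets of Theorem~\ref{thm:B} with countable support for $\omega_2$ steps. Every set of $\aleph_1$ reals in the final model $W$ belongs to an intermediate model $V_\alpha$. By the usual bookkeeping, we can arrange that each such set is treated at some stage.

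Dominating reals are added cofinally often, so $\bfrak=\cfrak=\aleph_2$ in $W$. By Theorem~\ref{thm:iter}, $W$ is a tame extension of $V$, hence of each $V_\alpha$. For $\alpha<\omega_2$, the model $V_\alpha$ has only $\aleph_1$ reals. So Theorem~\ref{thm:B} gives the required compact set for every set of size $\aleph_1$, and therefore for every uncountable set.

Finally, let $z\in\cantor\cap W$. The sequence $\la z\rs r_j\colon j<\omega\ra$ is captured by a slalom in $V$ of width $r^{1/2}$. Thus $z$ lies in a closed null set coded in $V$, so it is neither Cohen nor random over $V$.
\end{proof}

\begin{remark}
A set $X$ is \emph{very meager} if, for every null set $A$, countably many translates of $\cantor\smallsetminus A$ cover $X$. The strengthening of the dual Borel conjecture to very meager sets, considered in~\cite{Woh}, also holds in our model.

To see this, take a trap for an uncountable $X$ and let $A$ be the null set of all $y$ with $\rho_j(y)\in A_j$ for infinitely many $j\in I$. Given reals $z_n$, Fact~\ref{fct:slalom} shows that the slalom $j\mapsto\{\rho_j(z_n)\colon n\leq j\}$ is almost contained in a slalom in $V$ of width $r^\eps$. So a single $x\in X$ satisfies $x+z_n\in A$ for all $n$.
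\end{remark}

Our posets use the linear structure of $\cantor$, and countable support limits the continuum to $\aleph_2$. This leaves two questions.

\begin{question}
Is the conclusion of Theorem~\ref{thm:A} consistent for the real line, or for all non-discrete locally compact Polish groups?
\end{question}

\begin{question}
Is the $\Ewf$-Borel conjecture consistent with $\cfrak>\aleph_2$?
\end{question}

{\small
\begin{thebibliography}{GKSW14}

\bibitem[Abr10]{Abr} U.~Abraham. Proper forcing. In \emph{Handbook of Set Theory}, pages 333--394. Springer, 2010.

\bibitem[BJ95]{BJ} T.~Bartoszy\'nski and H.~Judah. \emph{Set Theory: On the Structure of the Real Line}. A K Peters, 1995.

\bibitem[BS10]{BS} T.~Bartoszy\'nski and S.~Shelah. Dual Borel conjecture and Cohen reals. \emph{J. Symbolic Logic}, 75:1293--1310, 2010.

\bibitem[Car93]{Carlson} T.~J. Carlson. Strong measure zero and strongly meager sets. \emph{Proc. Amer. Math. Soc.}, 118:577--586, 1993.

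\bibitem[Cie26]{Cie} A.~Cie\'slak. Combinatorics of translations of meager and closed measure zero sets. arXiv:2609.28669, 2026.

\bibitem[CMR25]{CMR} M.~A. Cardona, D.~A. Mej\'ia and I.~E. Rivera-Madrid. Directed schemes of ideals and cardinal characteristics, I: the meager additive ideal. arXiv preprint, December 2025.

\bibitem[EKM81]{EKM} P.~Erd\H{o}s, K.~Kunen and R.~D. Mauldin. Some additive properties of sets of real numbers. \emph{Fund. Math.}, 113:187--199, 1981.

\bibitem[GKSW14]{GKSW} M.~Goldstern, J.~Kellner, S.~Shelah and W.~Wohofsky. Borel conjecture and dual Borel conjecture. \emph{Trans. Amer. Math. Soc.}, 366:245--307, 2014.

\bibitem[GMS17]{GMS} F.~Galvin, J.~Mycielski and R.~M. Solovay. Strong measure zero and infinite games. \emph{Arch. Math. Logic}, 56:725--732, 2017.

\bibitem[GS93]{GS} M.~Goldstern and S.~Shelah. Many simple cardinal invariants. \emph{Arch. Math. Logic}, 32:203--221, 1993.

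\bibitem[Lav76]{Laver} R.~Laver. On the consistency of Borel's conjecture. \emph{Acta Math.}, 137:151--169, 1976.

\bibitem[NN93]{NN} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.}, 22:838--856, 1993.

\bibitem[Paw85]{Paw} J.~Pawlikowski. Powers of transitive bases of measure and category. \emph{Proc. Amer. Math. Soc.}, 93:719--729, 1985.

\bibitem[RS99]{RS} A.~Ros{\l}anowski and S.~Shelah. Norms on possibilities I: forcing with trees and creatures. \emph{Mem. Amer. Math. Soc.}, 141(671), 1999.

\bibitem[She95]{Sh95} S.~Shelah. Every null-additive set is meager-additive. \emph{Israel J. Math.}, 89:357--376, 1995.

\bibitem[She98]{PIF} S.~Shelah. \emph{Proper and Improper Forcing}. Second edition, Springer, 1998.

\bibitem[Woh13]{Woh} W.~Wohofsky. \emph{Special sets of real numbers and variants of the Borel Conjecture}. PhD thesis, TU Wien, 2013.

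\end{thebibliography}
}

\end{document}
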